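# SEMI-INFINITE COHOMOLOGY AND VECTOR FIELDS ON A SUPERCIRCLE

Claude

*Autonomous unpublished manuscript*

*Abstract.-* We give a short proof of Poletaeva's theorem that the $N=4$ superconformal algebra and its outer derivations act on the relative semi-infinite cohomology of a loop algebra. The proof rests on an integration by parts, an elementary property of $\mathfrak{sl}(2)$, and one Kähler identity. The original statement needs a correction: the full action on cohomology exists for reductive Lie algebras, but fails for two-step nilpotent ones.

**COHOMOLOGIE SEMI-INFINIE ET CHAMPS DE VECTEURS SUR UN SUPERCERCLE**

*Résumé.-* Nous donnons une preuve courte du théorème de Poletaeva sur l'action de l'algèbre superconforme $N=4$ et de ses dérivations extérieures en cohomologie semi-infinie relative. L'énoncé est vrai dans le cas réductif et faux dans le cas nilpotent de classe deux.

## 1. Introduction

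The semi-infinite Weil complex of B. Feigin and E. Frenkel [FF] is a Fock space attached to a graded Lie algebra and equipped with a cubic differential $d$. Let $\mathfrak g$ be a finite-dimensional complex Lie algebra with a non-degenerate invariant symmetric form. For $\tilde{\mathfrak g}=\mathfrak g\otimes\mathbb C[t,t^{-1}]$ we write
$$\mathcal W=S^{\frac\infty2+*}(\tilde{\mathfrak g})\otimes\Lambda^{\frac\infty2+*}(\tilde{\mathfrak g}),\qquad H_{rel}=H^{\frac\infty2+*}\bigl(\tilde{\mathfrak g},\tilde{\mathfrak g}_0,S^{\frac\infty2+*}(\tilde{\mathfrak g})\bigr).\tag{1.1}$$

E. Poletaeva [P] related these spaces to the superconformal algebras $\hat S'(2,\alpha)$, of which $\hat S'(2,0)$ is the $N=4$ algebra. Her main result has three parts.

**(A)** $\hat S'(2,\alpha)$ acts on $\mathcal W$ with central charge $3\dim\mathfrak g$. For $\alpha=0$ the action passes to the absolute and the relative cohomology ([P], Theorems 5.1, 5.2 and Corollary 5.1).

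**(B)** The outer derivations of $S'(2,0)$ form an $\mathfrak{sl}(2)$. They act on the relative complex by explicit operators $\mathbf e,\mathbf h,\mathbf f$, making it a module over a central extension $\widehat{\rm Der}\,S'(2,0)$ ([P], Theorems 4.1, 5.3).

**(C)** The action of $\hat S'(2,0),\mathbf e,\mathbf h$ induced on $H_{rel}$ extends to $\widehat{\rm Der}\,S'(2,0)$, although $\mathbf f$ need not commute with $d$ ([P], Theorem 6.2).

We prove (A) and (B) in the generality of [P], and (C) for every reductive $\mathfrak g$ with any non-degenerate invariant symmetric form. In [P], (C) is asserted without reductivity. *In that generality it is false*: Theorem 5.2 gives counterexamples, one of dimension six. For arbitrary $\mathfrak g$ we show that (C) is equivalent to the Lefschetz property of $H_{rel}$. We do not classify the non-reductive algebras with this property.

In [P], (A) and (B) are obtained by computing commutators of generators. For (C), the paper appeals to the Hodge theory of I. Frenkel, H. Garland and G. Zuckerman [FGZ]. That theory needs a unitary coefficient module, whereas $S^{\frac\infty2+*}(\tilde{\mathfrak g})$ has negative level for simple $\mathfrak g$. The complex and its symmetries reappeared in four-dimensional gauge theory [BL], [CG]. C. Beem and N. Garner [BG] then developed a Hodge theory for graded-unitary vertex algebras, which supplies the Lefschetz action in the reductive setting.

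Our argument has three steps.

1. In an orthonormal basis, $d$ is a sum of Berezin integrals of products of three *distinct* superfields. No normal ordering occurs, so divergence-free vector fields commute with $d$ by integration by parts.
2. A map of locally finite $\mathfrak{sl}(2)$-modules that commutes with $e$ and $h$ also commutes with $f$. Hence no relation involving $\mathbf f$ has to be checked, on the complex or on its cohomology.
3. It remains to show that a Laplacian commutes with $\mathbf e$. This takes one commutator.

We use neither the commutation table of the $N=4$ algebra, nor vertex algebras, nor any result of [P], [FGZ] or [BG].

Two ideas are borrowed. Collecting ghosts and adjoint fields into one superfield, with a cubic BRST charge, is familiar in physics; see [CY], [GLSZ]. The positive form and the splitting of $d$ in Section 5 are the free-field case of those of [BG], and the use of harmonic representatives follows [FGZ] and [BG].

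## 2. The Weil complex and its superfields

All brackets are supercommutators, and $p$ denotes parity. Let $V\ne0$ be a finite-dimensional complex vector space with a non-degenerate symmetric form and an orthonormal basis $u_a$. The space $\mathcal W=W^{\frac\infty2+*}(\tilde V)$ is the Fock module for odd oscillators $\varepsilon^a_m,\tau^a_m$ and even oscillators $\gamma^a_m,\beta^a_m$, where $m\in\mathbb Z$. Their only non-zero brackets are
$$[\varepsilon^a_m,\tau^a_m]=[\gamma^a_m,\beta^a_m]=1.\tag{2.1}$$
The module is freely generated from a vector $\mathbf 1$ by the *creators*
$$\varepsilon^a_m\ (m\ge0),\qquad\tau^a_m\ (m<0),\qquad\gamma^a_m\ (m>0),\qquad\beta^a_m\ (m\le0).$$
The other oscillators, the *annihilators*, kill $\mathbf 1$. (The vacuum used in [P] is $\prod_a\varepsilon_0^a\,\mathbf 1$.) The common kernel of the annihilators is $\mathbb C\mathbf 1$. Therefore *an operator that supercommutes with all oscillators is a scalar*.

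Give $\varepsilon_m,\tau_m,\gamma_m,\beta_m$ the *energies* $m,\,-m,\,m-\frac12,\,\frac12-m$ and the *ghost numbers* $1,-1,0,0$. The subspace $\mathcal W^0=\bigcap_a\ker\tau_0^a$ is generated by the creators other than the $\varepsilon_0^a$. Its energy eigenspaces are finite-dimensional.

If a Lie algebra $\mathfrak g$ acts on $V$ preserving the form, it acts on $\mathcal W$ and $\mathcal W^0$ by
$$\rho(x)=\sum_{b,c,m}\langle xu_b,u_c\rangle\,(\tau^c_m\varepsilon^b_m+\beta^c_m\gamma^b_m).$$
The *relative* subspace is $\mathcal W_{rel}=(\mathcal W^0)^{\mathfrak g}$.

For $V=\mathfrak g$, the constants $\kappa_{abc}=\langle[u_a,u_b],u_c\rangle$ are totally skew, and the differential of [FF] is
$$d=\sum_{a,b,c,l,m}\kappa_{abc}\Bigl(\varepsilon^a_l\gamma^b_m\beta^c_{l+m}-\tfrac12\,\varepsilon^a_l\varepsilon^b_m\tau^c_{l+m}\Bigr).\tag{2.2}$$
It has square zero, preserves the energy and $\mathcal W_{rel}$, and raises the ghost number by one. By definition, $H_{rel}=H(\mathcal W_{rel},d)$.

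Let $\mathcal A=\mathbb C[t,t^{-1}]\otimes\Lambda(\theta_1,\theta_2)$, and let $\int$ extract the coefficient of $t^{-1}\theta_1\theta_2$. With the $\theta_i$ anticommuting with odd operators, define the odd series
$$\Phi^a=\sum_m(\varepsilon^a_m-\theta_1\gamma^a_m)\,t^{-m}+\sum_m(\theta_2\beta^a_m+\theta_1\theta_2\tau^a_m)\,t^{m-1}.\tag{2.3}$$
Put $\Phi^a(\varphi)=\int\varphi\,\Phi^a$. For $\varphi=t^{-m},\ \theta_1t^{-m},\ \theta_2t^{m-1},\ \theta_1\theta_2t^{m-1}$ this gives $\tau^a_m,\ \beta^a_m,\ \gamma^a_m,\ \varepsilon^a_m$, respectively. Thus (2.1) becomes
$$[\Phi^a(\varphi),\Phi^b(\psi)]=(-1)^{p(\varphi)}\delta_{ab}\int\varphi\psi.\tag{2.4}$$

Superfields with distinct indices anticommute. Applied to a vector, each $\Phi^a$ gives only finitely many positive powers of $t$. Hence products of superfields with distinct indices are defined without normal ordering. Reading off the coefficient of $t^{-1}\theta_1\theta_2$, we find
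$$\tau_0^a=\int\Phi^a,\qquad\rho(x)=-\sum_{b<c}\langle xu_b,u_c\rangle\int\Phi^b\Phi^c,\qquad d=-\sum_{a<b<c}\kappa_{abc}\int\Phi^a\Phi^b\Phi^c.\tag{2.5}$$

## 3. The superconformal algebras and their derivations

Let $W(2)$ be the Lie superalgebra of derivations of $\mathcal A$. Write $\partial_i=\partial/\partial\theta_i$ and
$${\rm Div}\Bigl(\varphi_0\partial_t+\sum_i\varphi_i\partial_i\Bigr)=\partial_t\varphi_0+\sum_i(-1)^{p(\varphi_i)}\partial_i\varphi_i.$$
Since $\int$ kills all partial derivatives,
$$\int D\varphi=-\int{\rm Div}(D)\,\varphi.\tag{3.1}$$
Let $S(2,\alpha)=\{D\mid{\rm Div}(t^\alpha D)=0\}$ for $\alpha\in\mathbb C$, and let $S'(2,\alpha)$ be its derived algebra. We abbreviate $S'(2,0)$ to $S'$ and set
$$e=\theta_1\theta_2\partial_t,\qquad h=\theta_1\partial_1+\theta_2\partial_2,\qquad J_m=t^m(\theta_2\partial_2-\theta_1\partial_1).$$

We take two facts from V. Kac and J. van de Leur [KL].

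* $S(2,0)=S'\oplus\mathbb Ce$, while $S(2,\alpha)=S'(2,\alpha)$ for $\alpha\notin\mathbb Z$.
* Up to scale and coboundaries, $S'(2,\alpha)$ has exactly one non-trivial 2-cocycle. The central element $C$ of the resulting extension $\hat S'(2,\alpha)$ is normalized by $[J_1,J_{-1}]=C/3$.

The value of $C$ in a module is the *central charge*.

Since $[h,e]=2e$, we regard $\mathfrak b=\langle e,h\rangle$ as a Borel subalgebra of an abstract $\mathfrak{sl}(2)=\langle e,h,f\rangle$. Call a $\mathfrak b$-module *Lefschetz* if it is the restriction of a direct sum of finite-dimensional $\mathfrak{sl}(2)$-modules. Tensor products of Lefschetz modules are Lefschetz.

**Lemma 3.1.-** *A $\mathfrak b$-linear map $M\to M'$ of Lefschetz modules is $\mathfrak{sl}(2)$-linear.*

*Proof.-* Passing to direct summands, we may assume that $M$ and $M'$ are finite-dimensional. The map is a vector of ${\rm Hom}(M,M')$ killed by $e$ and $h$. In a finite-dimensional module, such a vector is killed by $f$. $\square$

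The operator ${\rm ad}\,h$ gives a grading $S'=S_{-1}\oplus S_0\oplus S_1$. Below, $g,g_i,k_i$ denote Laurent polynomials in $t$.

* $S_{-1}$ is spanned by the fields $g\partial_i$.
* $S_0=Witt\ltimes\mathfrak k[t,t^{-1}]$. Here $Witt=\{g\partial_t+\frac12g'h\}$, and $\mathfrak k\cong\mathfrak{sl}(2)$ consists of the traceless combinations of the $\theta_i\partial_j$.
* $S_1$ consists of the fields $(g_1\theta_1+g_2\theta_2)\partial_t+\theta_1\theta_2(k_1\partial_1+k_2\partial_2)$, where the $g_i$ are arbitrary and ${\rm Div}=0$ determines the $k_i$.

**Theorem 3.1.-** *The $\mathfrak b$-module $S'$ is Lefschetz, and ${\rm Der}\,S'=\mathfrak{sl}(2)\ltimes S'$.*

*Proof.-* By degree, ${\rm ad}\,e$ kills $S_0$ and $S_1$. The coefficient of $\partial_t$ in $[e,g\partial_i]$ is $-g\,\partial_i(\theta_1\theta_2)$, so ${\rm ad}\,e:S_{-1}\to S_1$ is bijective. Hence $S'\cong S_0\oplus(S_{-1}\otimes\mathbb C^2)$ is Lefschetz. By Lemma 3.1, applied to the bracket $S'\otimes S'\to S'$, all of $\mathfrak{sl}(2)$ acts by derivations. These kill $S_0$, whose centralizer in $S'$ is zero, so no non-zero one is inner.

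Now let $\delta$ be any derivation. By Whitehead's lemma, we can subtract an inner derivation so that $\delta\mathfrak k=0$. Then $\delta$ preserves the three isotypic components of $S'$ under $\mathfrak k$, namely $Witt$, $\mathfrak k[t,t^{-1}]$ and $S_{-1}\oplus S_1$.

By Schur's lemma, $\delta$ acts on $\mathfrak k[t,t^{-1}]$ through a derivation of $\mathbb C[t,t^{-1}]$. Subtracting an element of ${\rm ad}\,Witt$, we make this action zero. Then $\delta(Witt)\subset Witt$ centralizes $\mathfrak k[t,t^{-1}]$, so it is zero too.

Thus $\delta$ is an $S_0$-endomorphism of $S_{-1}\otimes\mathbb C^2$. An endomorphism of $S_{-1}$ commuting with $\mathfrak k[t,t^{-1}]$ is multiplication by a Laurent polynomial, and commuting with $Witt$ makes the polynomial constant. So $\delta\in\mathfrak{gl}(2)$. Modulo $\mathfrak{sl}(2)$ it is a scalar on the odd part, and this scalar vanishes because $[\partial_1,\theta_1\partial_t]\ne0$. $\square$

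*Remark 3.1.-* For $\alpha\notin\mathbb Z$ the same argument gives ${\rm Der}\,S'(2,\alpha)=\mathbb Ch\ltimes S'(2,\alpha)$. In this case $\delta$ cannot mix $S_1$ and $S_{-1}$, because the eigenvalues of $t\partial_t+\frac{1+\alpha}2h$ on them lie in the disjoint sets $\pm\frac{1+\alpha}2+\mathbb Z$.

## 4. The action on the Weil complex

**Theorem 4.1.-** *The algebra $W(2)$ acts projectively on $\mathcal W$. For every $\alpha$, this makes $\mathcal W$ an $\hat S'(2,\alpha)$-module of central charge $3\dim V$.*

*Proof.-* Let $D^\circ=D+\frac12{\rm Div}(D)$ be the usual representation of $W(2)$ on half-densities. By (3.1),
$$\int(D^\circ\varphi)\psi+(-1)^{p(D)p(\varphi)}\int\varphi\,D^\circ\psi=0,$$
so $D^\circ$ preserves the form (2.4). Let $\varphi_i$ be the monomial basis of $\mathcal A$, and define $\varphi^i$ by $[\Phi^a(\varphi^i),\Phi^a(\varphi_j)]=\delta_{ij}$. Set
$$\hat D=\tfrac12\sum_{a,i}:\Phi^a(D^\circ\varphi_i)\,\Phi^a(\varphi^i):\,,$$
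where the colons move annihilators to the right. The sum is finite on each vector and does not depend on the orthonormal basis. It satisfies
$$[\hat D,\Phi^a(\varphi)]=\Phi^a(D^\circ\varphi).\tag{4.1}$$
Indeed, contraction with the second factor gives half of the right side. Contraction with the first gives the same, since $D^\circ$ preserves (2.4).

By (4.1), $[\hat D_1,\hat D_2]-\widehat{[D_1,D_2]}$ supercommutes with all oscillators, so it is a scalar. By the uniqueness of the cocycle, it remains to compute $[\hat J_1,\hat J_{-1}]$. We have $\hat J_{\pm1}=-\sum_{a,m}\beta^a_m\gamma^a_{m\pm1}$. Hence $\hat J_{-1}\mathbf 1=0$ and
$$[\hat J_1,\hat J_{-1}]\mathbf 1=-\sum_a\beta^a_1\gamma^a_0\,\beta^a_0\gamma^a_1\,\mathbf 1=(\dim V)\,\mathbf 1.\qquad\square$$

By Remark 3.1, for $\alpha\notin\mathbb Z$ this also gives an action of a central extension of ${\rm Der}\,S'(2,\alpha)\subset W(2)$.

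**Theorem 4.2.-** *For $D\in S(2,0)$, the operator $\hat D$ supercommutes with $\tau^a_0$ and $\rho(x)$, and with $d$ when $V=\mathfrak g$. In particular, $\hat S'$ acts on $H(\mathcal W,d)$ and on $H_{rel}$ with central charge $3\dim\mathfrak g$.*

*Proof.-* Here $D^\circ=D$. By (4.1) and (3.1), for every $\varphi$,
$$(-1)^{p(D)p(\varphi)}\int\varphi\,[\hat D,\Phi^a]=\int(D\varphi)\,\Phi^a=-(-1)^{p(D)p(\varphi)}\int\varphi\,D\Phi^a.$$
Thus $[\hat D,\Phi^a]=-D\Phi^a$. For distinct $a_1,\dots,a_k$, the Leibniz rule and (3.1) give
$$\Bigl[\hat D,\int\Phi^{a_1}\cdots\Phi^{a_k}\Bigr]=-\int D(\Phi^{a_1}\cdots\Phi^{a_k})=0.$$
Now apply (2.5). $\square$

Three of the operators $\hat D$ will be needed. The field $t\partial_t+\frac12h\in S_0$ gives the energy. Since $h^\circ=h-1$, the operator $\mathbf h=\hat h$ is the ghost number. Finally,
$$\mathbf e=\hat e=\sum_a\sum_{m>0}m\,\varepsilon^a_m\varepsilon^a_{-m},\qquad[\mathbf e,\tau^a_m]=-m\,\varepsilon^a_{-m}.\tag{4.2}$$

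Identify $\hat S'$ with the span of $1$ and the $\hat D$, $D\in S'$. Then $\mathfrak b$ acts on $\hat S'$ by brackets with $\mathbf e$ and $\mathbf h$. For $D\in S_k$, the operator $\hat D$ has ghost number $k$. The scalar $[\mathbf e,\hat D]-\widehat{[e,D]}$ has ghost number $k+2\ne0$, so it vanishes. Hence $\hat S'\cong S'\oplus\mathbb C$ is Lefschetz, and $\mathfrak{sl}(2)$ acts on it by derivations, by Lemma 3.1. By Theorem 3.1,
$$\widehat{\rm Der}\,S'=\mathfrak{sl}(2)\ltimes\hat S'$$
is a non-trivial central extension of ${\rm Der}\,S'$. It does not depend on $V$, since a derivation of $S'$ has at most one lift to the perfect algebra $\hat S'$.

**Lemma 4.1.-** *If a module $M$ over $\mathfrak b\ltimes\hat S'$ is Lefschetz, the action extends to $\widehat{\rm Der}\,S'$.*

*Proof.-* Apply Lemma 3.1 to the action map $\hat S'\otimes M\to M$. $\square$

**Theorem 4.3.-** *For any orthogonal $\mathfrak g$-module $V$, the space $\mathcal W_{rel}$ is a $\widehat{\rm Der}\,S'$-module of central charge $3\dim V$.*

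*Proof.-* View $\mathcal W^0$ as the free supercommutative algebra on its creators. Then $\mathbf e$ and $\mathbf h$ act by derivations. They kill the even creators, and each pair $m\varepsilon^a_m,\tau^a_{-m}$ with $m>0$ spans a standard $\mathfrak{sl}(2)$-module. So $\mathcal W^0$ is Lefschetz. By Lemma 3.1, so is the common kernel $\mathcal W_{rel}$ of the $\mathfrak b$-linear maps $\rho(x)$. This kernel is stable under $\hat S'$ by Theorem 4.2, and Lemma 4.1 applies. $\square$

This proves (A) and (B).

*Remark 4.1.-* These are the operators of [P]. The triple in [P, (5.10)] is $(-i\mathbf e,\mathbf h,i\mathbf f)$, where $\mathbf f=\sum_a\sum_{m>0}m^{-1}\tau^a_{-m}\tau^a_m$. The four odd series in [P, (5.2)] for $\alpha=0$ are, up to scalars,
$$\widehat{t^k\partial_1}=\sum_{a,m}\gamma^a_{m+k}\tau^a_m,\qquad\widehat{t^k\partial_2}=-\sum_{a,m}\beta^a_m\tau^a_{1-m-k}$$
and their brackets with $\mathbf e$. They generate $\hat S'$. The labelling in [P] differs from ours by an automorphism exchanging $S_1$ and $S_{-1}$.

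## 5. A Kähler identity and the relative cohomology

From now on $V=\mathfrak g$. In (2.2), the terms containing some $\tau_0^c$ vanish on $\mathcal W^0$. The other terms containing some $\varepsilon^a_0$ add up on $\mathcal W^0$ to $\sum_a\varepsilon^a_0\rho(u_a)$, which vanishes on $\mathcal W_{rel}$. In this section we therefore work on $\mathcal W_{rel}$ and *omit from all sums the terms containing $\varepsilon_0$ or $\tau_0$*.

Grade $\mathcal W_{rel}$ by *length*, the number of creators in a monomial. Put $s_m=1$ for $m>0$ and $s_m=-1$ for $m\le0$. The $(l,m)$ term of (2.2) changes the length by $s_l+s_m-s_{l+m}$. This number equals $s_ls_ms_{l+m}$, because $s_l=s_m$ forces $s_{l+m}=s_l$. Hence $d=d_++d_-$, where $d_\pm$ changes the length by $\pm1$. Splitting $d^2=0$ by length gives
$$d_+^2=d_-^2=[d_+,d_-]=0.\tag{5.1}$$

Give $\mathcal W^0$ the positive definite Hermitian Fock form for which
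$$(\varepsilon^a_m)^*=\tau^a_m/|m|\quad(m\ne0),\qquad(\gamma^a_m)^*=-s_m\beta^a_m.$$
Distinct monomials are orthogonal. Their norms are positive because $[X^*,X]>0$ for each creator $X$.

**Lemma 5.1.-** *If the $\kappa_{abc}$ are real, the adjoint of $d$ on $\mathcal W_{rel}$ satisfies*
$$[\mathbf e,d^*]=d_--d_+.\tag{5.2}$$

*Proof.-* Taking adjoints termwise on $\mathcal W^0$ gives
$$d^*=\sum\kappa_{abc}\Bigl(\frac{s_ms_{l+m}}{|l|}\,\tau^a_l\gamma^c_{l+m}\beta^b_m-\frac{|l+m|}{2|l||m|}\,\varepsilon^c_{l+m}\tau^b_m\tau^a_l\Bigr).$$
This operator preserves $\mathcal W_{rel}$ because the tensor $\kappa$ is invariant, so it is also the adjoint there.

Apply (4.2). The two factors $\tau$ in the second term contribute equally, so
$$[\mathbf e,d^*]=\sum\kappa_{abc}\Bigl(-s_ls_ms_{l+m}\,\varepsilon^a_{-l}\gamma^c_{l+m}\beta^b_m+s_m\frac{|l+m|}{|l|}\,\varepsilon^c_{l+m}\varepsilon^b_{-m}\tau^a_l\Bigr).$$
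In the first term put $(j,k)=(-l,l+m)$ and exchange $b$ with $c$. In the second put $(j,k)=(l+m,-m)$ and exchange $a$ with $c$. Since $s_{-r}=-s_r$ for $r\ne0$, we get
$$[\mathbf e,d^*]=-\sum\kappa_{abc}\,s_js_ks_{j+k}\Bigl(\varepsilon^a_j\gamma^b_k\beta^c_{j+k}-\frac j{j+k}\,\varepsilon^a_j\varepsilon^b_k\tau^c_{j+k}\Bigr).$$
The sum $\sum_{a,b}\kappa_{abc}\varepsilon^a_j\varepsilon^b_k$ is symmetric in $j,k$, so $j/(j+k)$ may be replaced by $\frac12$. Comparison with (2.2) gives (5.2). $\square$

Since $[\mathbf e,d]=0$ and $[\mathbf h,d]=d$, the algebra $\mathfrak b\ltimes\hat S'$ acts on $H_{rel}$ for every $\mathfrak g$.

**Theorem 5.1.-**

1) *This action extends to $\widehat{\rm Der}\,S'$ if and only if $H_{rel}$ is Lefschetz.*

2) *If $\mathfrak g$ is reductive, then $H_{rel}$ is Lefschetz. Hence it is a $\widehat{\rm Der}\,S'(2,0)$-module of central charge $3\dim\mathfrak g$.*

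*Proof.-* 1) Sufficiency is Lemma 4.1. Conversely, in an extended action $\mathfrak{sl}(2)$ commutes with the energy, whose eigenspaces are finite-dimensional.

2) Suppose first that the $\kappa_{abc}$ are real, and put $\Delta=[d,d^*]$. Then $[\mathbf h,\Delta]=0$, and by (5.1) and (5.2),
$$[\mathbf e,\Delta]=[d_++d_-,\,d_--d_+]=0.$$
By Lemma 3.1, $\ker\Delta$ is an $\mathfrak{sl}(2)$-submodule of $\mathcal W_{rel}$. Each energy eigenspace is a finite-dimensional complex with a positive definite form. Hence the natural $\mathfrak b$-linear map $\ker\Delta\to H_{rel}$ is bijective, and $H_{rel}$ is Lefschetz.

If $\mathfrak g$ is simple, its form is a multiple of the Killing form. Rescaling a Killing-orthogonal basis of a compact real form gives an orthonormal basis in which all $\kappa_{abc}$ are real multiples of one number $\mu\ne0$. Dividing the bracket by $\mu$ replaces $d$ by $d/\mu$ and leaves the $\mathfrak b$-module $H_{rel}$ unchanged. So the real case applies.

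A reductive $\mathfrak g$ is an orthogonal sum of simple and one-dimensional ideals. By the Künneth formula, $H_{rel}$ is the tensor product of the corresponding $\mathfrak b$-modules, so it is Lefschetz. $\square$

*Remark 5.1.-* For real $\kappa_{abc}$, put $L=-i\mathbf e$, $\Lambda=L^*=i\mathbf f$ and $d_c=i(d_--d_+)$. Splitting (5.2) by length and taking adjoints gives the classical Kähler identities
$$[L,d^*]=-d_c,\qquad[L,d_c^*]=d,\qquad[\Lambda,d]=d_c^*,\qquad[\Lambda,d_c]=-d^*.$$
With (5.1) and the Jacobi identity, they imply $[d,d_c^*]=0$ and $[d_c,d_c^*]=\Delta$.

It remains to show that the hypothesis in 2) cannot be dropped.

**Theorem 5.2.-** *Suppose that $[\mathfrak g,\mathfrak g]$ is non-zero and lies in the centre $\mathfrak z$. Then $H_{rel}$ is not Lefschetz, so (C) fails.*

For an example, take the basis $x_1,x_2,x_3,y_1,y_2,y_3$, with the $y_i$ central and $[x_i,x_j]=y_k$ for cyclic $(i,j,k)$. The form is $\langle x_i,y_j\rangle=\delta_{ij}$, $\langle x_i,x_j\rangle=\langle y_i,y_j\rangle=0$.

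*Proof.-* In a Lefschetz module, $e$ is injective on vectors of weight $-1$. Consider the following relative cochains of energy 2:
$$z=\sum_{a,b,c}\kappa_{abc}\,\tau^a_{-1}\gamma^b_1\beta^c_0\,\mathbf 1\ne0,\qquad w=\sum_a\varepsilon^a_1\tau^a_{-1}\mathbf 1.$$
The ghost number of $z$ is $-1$. We show that $z$ defines a non-zero class killed by $\mathbf e$.

*The cochain $z$ is closed.* For $x\in\mathfrak z$, the oscillators $\sum_a\langle x,u_a\rangle\Phi^a(\varphi)$ supercommute with $d$, because $\sum_a\langle x,u_a\rangle\kappa_{abc}=0$. Also $d\mathbf 1=0$. So every vector obtained from $\mathbf 1$ by such oscillators is closed. The tensor $\kappa=\sum u_a\otimes u_b\otimes[u_a,u_b]$ is skew and its last factor is central. Hence it lies in $\mathfrak z^{\otimes3}$, and $dz=0$.

*The cochain $z$ is not exact.* A relative cochain of energy 2 and ghost number $-2$ has the form $\sum\omega_{ab}\tau^a_{-1}\tau^b_{-1}\mathbf 1$, with $\omega$ an invariant skew form. The expression $\omega([x,y],v)$ is skew in $x,y$ and symmetric in $y,v$, so it vanishes. Since $[\mathfrak g,\mathfrak g]^\perp=\mathfrak z$, the tensor $\omega$ lies in $\Lambda^2\mathfrak z$. By the previous paragraph, the cochain is closed.

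*The cochain $\mathbf ez$ is exact.* A term of $d$ with two annihilators kills $w$, since their upper indices differ. If a term with one annihilator does not kill $w$, its two creators have total energy 1, so they are $\gamma_1$ and $\beta_0$. Therefore
$$dw=\sum\kappa_{abc}\,\varepsilon^a_{-1}\gamma^b_1\beta^c_0\,w=-\sum\kappa_{abc}\,\varepsilon^a_1\gamma^b_1\beta^c_0\,\mathbf 1=-\mathbf ez.\qquad\square$$

## BIBLIOGRAPHY

[BG] C. Beem, N. Garner, *On the semi-infinite cohomology of graded-unitary vertex algebras*, arXiv:2509.10364.

[BL] C. Beem, M. Lemos, P. Liendo, W. Peelaers, L. Rastelli, B. C. van Rees, *Infinite chiral symmetry in four dimensions*, Commun. Math. Phys. 336 (2015), 1359-1433.

[CG] K. Costello, D. Gaiotto, *Twisted holography*, arXiv:1812.09257.

[CY] C.-M. Chang, X. Yin, *1/16 BPS states in $\mathcal N=4$ super-Yang-Mills theory*, Phys. Rev. D 88 (2013), 106005.

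[FF] B. Feigin, E. Frenkel, *Semi-infinite Weil complex and the Virasoro algebra*, Commun. Math. Phys. 137 (1991), 617-639. Erratum: 147 (1992), 647-648.

[FGZ] I. Frenkel, H. Garland, G. Zuckerman, *Semi-infinite cohomology and string theory*, Proc. Natl. Acad. Sci. U.S.A. 83 (1986), 8442-8446.

[GLSZ] D. Gaiotto, A. López-Raven, H. Silverans, K. Zeng, *Categorical 't Hooft expansion and chiral algebras*, arXiv:2411.00760.

[KL] V. G. Kac, J. W. van de Leur, *On classification of superconformal algebras*, in *Strings-88*, World Scientific, 1989, 77-106.

[P] E. Poletaeva, *Semi-infinite cohomology and superconformal algebras*, Ann. Inst. Fourier 51 (2001), no. 3, 745-768. Numbering as in arXiv:math/0012195.
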